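\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
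\newcommand{\W}{W^{1,\infty}}

\begin{document}

\title[A fixed point proof of existence and uniqueness]{A fixed point proof of strong existence and uniqueness for the nonlinear Schr\"odinger equation driven by jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bouard, Hausenblas and Ondrej\'at proved pathwise uniqueness, uniqueness in law and existence of strong solutions for a nonlinear Schr\"odinger equation with L\'evy noise, using martingale solutions and the Yamada--Watanabe--Kurtz theorem. We derive all three statements, under weaker hypotheses, from one contraction argument and one energy estimate. The main step is to compose the nonlinearity with the $L^2$-projection onto a ball of $L^q$, which makes it globally Lipschitz.
\end{abstract}

\maketitle

\textbf{Keywords and phrases:} Nonlinear Schr\"odinger equation, Poisson random measures, strong solutions, pathwise uniqueness, uniqueness in law, metric projection.

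\textbf{AMS subject classification (2020):} Primary 60H15; Secondary 35Q55, 60G57.

\section{Introduction}

In \cite{BHO}, de Bouard, Hausenblas and Ondrej\'at showed that a defocusing Schr\"odinger equation with multiplicative jump noise has a solution on every stochastic basis, and that this solution is unique pathwise and in law. Their argument has three parts. A martingale solution is taken from \cite{BH}, where it is obtained by compactness. Pathwise uniqueness is derived from the Strichartz estimates. Finally, the equation is put into the abstract framework of Kurtz \cite{Kurtz}, which calls for a Polish space of counting measures and for results on the laws of stochastic integrals. We give a direct proof that needs neither martingale solutions nor a theorem of Yamada--Watanabe type.

Theorems of that type go back to \cite{YW}; for versions with jumps see \cite{BLP,BHO,FHK}. Direct constructions of strong solutions are known for related equations. Wiener noise is treated in \cite{BD}. For mass-preserving jump noise in Marcus form, Brze\'zniak, Liu and Zhu \cite{BLZ} solve the mass-subcritical equation in $L^2$, and Liu, Xu, Yang and Zhang \cite{LXYZ} solve the three-dimensional energy-critical equation in $H^1$. Both papers cut off an accumulated space-time norm and rely on stochastic Strichartz estimates. They do not cover the equation of \cite{BHO}, whose noise need not preserve mass.

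Our proof rests on the following observation. On a ball of $L^q$, the nonlinearity is Lipschitz from $L^2$ into a space $L^r$, and the Schr\"odinger convolution maps $L^r$ back into $L^2$. The ball is closed and convex in $L^2$, so the nearest-point projection onto it is $1$-Lipschitz \emph{for the $L^2$-norm}. Inserting this projection in the nonlinearity gives a globally Lipschitz equation, which is solved by contraction on any stochastic basis. Every solution of the original equation agrees with this fixed point until it leaves the ball, which gives uniqueness. An energy estimate shows that the fixed point is unlikely to leave a large ball, which gives existence. Carrying out the construction on the canonical space gives uniqueness in law. Beyond elementary functional analysis, we use only the dispersive inequality, the Sobolev embeddings, and stochastic calculus in a Hilbert space.

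Several ingredients are borrowed. Estimating differences in $L^2$ through \eqref{holder} is the idea of \cite{BHO}, and Lemma \ref{conv} is an easy case of the $TT^*$ argument (see \cite{Yajima,Caz}). Contracting in a weak norm on a ball of a stronger norm is due to Kato \cite{Kato}. Smoothing the nonlinearity in a way that keeps it Hamiltonian goes back to Ginibre and Velo \cite{GV}, and the non-explosion argument is Khasminskii's \cite{Kha}. Truncation by projection onto a ball of the Hilbert norm itself is standard, see e.g.\ \cite{MS}. The point here is to project onto a ball of a different norm.

The equation in question is
\begin{equation}\label{nls}
i\,du-\Delta u\,dt+\lambda|u|^{\alpha-1}u\,dt
=\int_S u\,g(z(\cdot))\,\tilde\eta(dz,dt)+\int_S u\,h(z(\cdot))\,\nu(dz)\,dt,\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times\RR^d$. Here $\alpha\ge1$, $\lambda\in\RR$, $g,h:\RR\to\mathbb C$, $S$ is a set of functions on $\RR^d$, and $\tilde\eta$ is a compensated Poisson random measure on $S$ with intensity $\nu$. The results are Theorems \ref{unique} and \ref{strong}, and Remark \ref{compare} checks that they contain those of \cite{BHO} on \eqref{nls}. The general Yamada--Watanabe theorem of \cite[Section 5]{BHO} is neither used nor reproved, but we obtain its conclusions for \eqref{nls}.

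\begin{notation}
Function spaces are over $\RR^d$, complex valued, and regarded as real vector spaces. We write $|\cdot|_p$ for the $L^p$-norm, $\la\phi,\psi\ra=\Re\int\phi\bar\psi\,dx$, $|\phi|_{H^1}^2=|\phi|_2^2+|\nabla\phi|_2^2$ and $|a|_{\W}=|a|_\infty+|\nabla a|_\infty$. Thus $|a\phi|_{H^1}\le|a|_{\W}|\phi|_{H^1}$. The space of c\`adl\`ag paths in $X$ is $\DD([0,T];X)$.
\end{notation}

\begin{notation}
We put $F(u)=\lambda|u|^{\alpha-1}u$, $\CT(t)=e^{-it\Delta}$ and $J_\ep=e^{\ep\Delta}$ for $\ep\ge0$. The group $\CT$ is unitary on each $H^s$. The operators $J_\ep$ are self-adjoint, commute with $\Delta$, have norm at most one on each $L^p$ and on $H^1$, and tend strongly to $J_0=I$ on $L^p$ for $p<\infty$. If $\ep>0$, then $J_\ep$ is bounded from $H^{-1}$ into each $H^s$.
\end{notation}

\section{Poisson random measures and stochastic integrals}

Let $(S,\mathcal S,\nu)$ be a $\sigma$-finite measure space, and fix sets $S_n\uparrow S$ with $\nu(S_n)<\infty$. Let $\MM$ be the set of $\mathbb N\cup\{\infty\}$-valued measures on $S\times(0,T]$ that are finite on each $S_n\times(0,T]$, with the $\sigma$-field generated by the evaluations.

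\begin{definition}
A \emph{time homogeneous Poisson random measure} with intensity $\nu$ over a stochastic basis $(\Omega,\CF,\BF,\PP)$, $\BF=(\CF_t)_{t\in[0,T]}$, is an $\MM$-valued random variable $\eta$ with two properties. The masses of disjoint sets are independent Poisson variables, with means given by $\nu\otimes dt$. For each $t$, the restriction $\eta_t$ of $\eta$ to $S\times(0,t]$ is $\CF_t$-measurable, and the restriction to $S\times(t,T]$ is independent of $\CF_t$. We put $\tilde\eta=\eta-\nu\otimes dt$ and denote by $\Theta_\nu$ the law of $\eta$, which depends only on $\nu$.
\end{definition}

\begin{convention}
Filtrations are completed. Stopping times are taken for $(\CF_{t+})$; passing to this filtration changes neither the Poisson property nor the stochastic integrals. In particular, the first exit time of an adapted c\`adl\`ag process from a closed set is a stopping time.
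\end{convention}

We recall some standard facts, see \cite{Met,PZ}. Let $H$ be a separable Hilbert space, and let $k$ be a predictable $H$-valued integrand with paths in $L^2(\nu\otimes dt;H)$. Its integral against $\tilde\eta$ is an adapted c\`adl\`ag local martingale. It is the limit in probability of the integrals of any elementary integrands that tend to $k$ in $L^2(\nu\otimes dt;H)$ in probability. By the isometry and Doob's inequality, for every stopping time $\tau\le T$,
\begin{equation}\label{doob}
\EE\sup_{t\le\tau}\Big|\int_0^t\!\int_S k\,\tilde\eta(dz,ds)\Big|_H^2\le4\,\EE\int_0^\tau\!\int_S|k|_H^2\,\nu(dz)\,ds .
\end{equation}

\begin{proposition}[It\^o's formula]\label{ito}
Let $dv=b\,dt+\int_Sk\,\tilde\eta(dz,dt)$ in $H$, with $k$ as above and $b$ progressively measurable with integrable paths. Let $\Lambda\in C^2(\RR\times H)$ satisfy $|\Lambda(t,x)|\le C(1+|x|_H^2)$, and let its derivatives be uniformly continuous on bounded sets. Then $\Lambda(t,v(t))-\Lambda(0,v(0))-\int_0^tA(s)\,ds$ is a local martingale, where
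\[
A=\partial_t\Lambda(s,v)+D\Lambda(s,v)b+\int_S\big[\Lambda(s,v+k)-\Lambda(s,v)-D\Lambda(s,v)k\big]\,\nu(dz).
\]
\end{proposition}

This is \cite[Theorem 27.2]{Met} with the sum over the jumps compensated. The compensation is allowed because the bracket is $O(|k|_H^2)$ for bounded $v$.

\begin{remark}\label{moments}
If $\xi\ge0$ is $\CF_0$-measurable, we may replace $\PP$ by the probability with density proportional to $e^{-\xi}$. This preserves the null sets, the Poisson property and the stochastic integrals. Taking for $\xi$ a norm of $u_0$, we may assume in proofs of existence or pathwise uniqueness that this norm is square integrable.
\end{remark}

\section{Pathwise uniqueness of the stochastic Schr\"odinger equation}

Put $G_z=-ig(z(\cdot))$ and $V=-i\int_Sh(z(\cdot))\,\nu(dz)$. The form of these coefficients plays no role. We allow any functions $V(x)$ and $G_z(x)$, jointly measurable in $(z,x)$, that satisfy one of the hypotheses
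\begin{align}
|V|_\infty+\int_S|G_z|_\infty^2\,\nu(dz)&<\infty,\tag{H0}\label{H0}\\
|V|_{\W}+\int_S|G_z|_{\W}^2\,\nu(dz)&<\infty.\tag{H1}\label{H1}
\end{align}
The weaker one, \eqref{H0}, is in force throughout. Call an exponent $q\in[2,\infty)$ \emph{suitable} if
\[
q>q_*:=(\alpha-1)\max(2,d),
\]
and for such $q$ define $r$ and $\theta$ by
\[
\frac1r=\frac12+\frac{\alpha-1}q,\qquad\theta=d\Big(\frac1r-\frac12\Big).
\]
Then $1<r\le2$ and $0\le\theta<1$, so $L^r\subset H^{-1}$ by Sobolev's embedding. From the pointwise bound $|F(a)-F(b)|\le\alpha|\lambda|(|a|+|b|)^{\alpha-1}|a-b|$ and H\"older's inequality we get
\begin{equation}\label{holder}
|F(\phi)-F(\psi)|_r\le\alpha|\lambda|\,(|\phi|_q+|\psi|_q)^{\alpha-1}\,|\phi-\psi|_2 .
\end{equation}
The short proof of the next lemma is given in Appendix \ref{app}.

\begin{lemma}\label{conv}
For $f\in L^2(0,T;L^r)$, the $H^{-1}$-valued integral $\int_0^t\CT(-s)f(s)\,ds$ is a continuous function of $t$ with values in $L^2$, and
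\[
\Big|\int_0^t\CT(-s)f(s)\,ds\Big|_2^2\le\frac{2T^{1-\theta}}{1-\theta}\int_0^t|f(s)|_r^2\,ds .
\]
\end{lemma}

For adapted c\`adl\`ag processes $f$ in $L^r$ and $w$ in $L^2$, define
\[
\CI(f,w)(t)=\CT(t)\Big(\int_0^t\CT(-s)\big[if(s)+Vw(s)\big]\,ds+\int_0^t\!\int_S\CT(-s)\big[G_zw(s-)\big]\,\tilde\eta(dz,ds)\Big).
\]
This is an adapted c\`adl\`ag process in $L^2$, linear in $(f,w)$. Lemma \ref{conv}, \eqref{H0} and \eqref{doob} give, for every stopping time $\tau\le T$,
\begin{equation}\label{basic}
\EE\sup_{t\le\tau}|\CI(f,w)(t)|_2^2\le C\,\EE\int_0^\tau\big(|f(s)|_r^2+|w(s)|_2^2\big)\,ds .
\end{equation}

\begin{definition}
A \emph{regular solution} of \eqref{nls} is an adapted c\`adl\`ag process $u$ in $L^2$ such that, almost surely, $\sup_{t\le T}|u(t)|_q<\infty$ for some fixed suitable $q$, and
\begin{equation}\label{mild}
u(t)=\CT(t)u_0+\CI(F(u),u)(t),\qquad t\in[0,T].
\end{equation}
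\end{definition}

Equation \eqref{mild} is the usual mild formulation, with $\CT(t)$ taken out of the integrals.

\begin{theorem}\label{unique}
Assume \eqref{H0}. Two regular solutions on the same stochastic basis, with the same $\eta$ and the same initial value, are indistinguishable.
\end{theorem}

\begin{theorem}\label{strong}
Assume \eqref{H1} and $\lambda\ge0$. If $d>2$, assume also that $\alpha<d/(d-2)$.
\begin{enumerate}
\item[(1)] For every stochastic basis carrying $\eta$ and every $\CF_0$-measurable $u_0$ with values in $H^1$, there is a unique regular solution $u$. Almost surely, $\sup_{t\le T}|u(t)|_{H^1}<\infty$ and $u\in\DD([0,T];H^\delta)$ for all $\delta<1$.
\item[(2)] For every Borel probability $\beta$ on $H^1$ there is a measurable map $\Phi:H^1\times\MM\to\DD([0,T];L^2)$ such that, on any basis, $u=\Phi(u_0,\eta)$ a.s.\ whenever $u_0$ has law $\beta$. The process $u$ is adapted to the completion of $(\sigma(u_0,\eta_t))_{t\in[0,T]}$, and the law of $(u,\eta)$ depends only on $\beta$ and $\nu$.
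\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
These theorems contain Theorems 3.6 and 3.8 of \cite{BHO}, together with the uniqueness in law proved there.

\emph{Coefficients.} In that paper $S$ lies in a Banach space embedded in $\W$, and $\int_S|z|_{\W}^2\,\nu(dz)<\infty$. The functions $g,h$ are Lipschitz and vanish at $0$, and $|h'(\xi)|\le C|\xi|$. Hence $|g(z(\cdot))|_{\W}\le C|z|_{\W}$ and $|h(z(\cdot))|_{\W}\le C|z|_{\W}^2$, which gives \eqref{H1}. We do not need the further conditions imposed there: the spatial weights on $u_0$ and $z$, the fourth moment of $\nu$, and the bounds on $g'$, $\Im g$ and $\Im h$. In particular, the noise may have infinite variation.

\emph{The uniqueness class.} In \cite{BHO}, uniqueness is proved among mild solutions with paths in $\DD([0,T];L^2)\cap\DD([0,T];H^\delta)$, where $\delta>\frac d2-\frac d{2(\alpha-1)}$ for $d\le2$ and $\delta>\frac d2-\frac1{\alpha-1}$ for $d>2$. In both cases this reads $\delta>d/2-d/q_*$. Such solutions are regular. Indeed, if $q_*<2$, then $q=2$ is suitable. Otherwise choose $q>q_*$ with $\delta>d/2-d/q$, so that $H^\delta\subset L^q$. (The integrand is written there with $u(s)$ for $u(s-)$; the two agree for almost all $s$ and define the same integral.)

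Conversely, the solution of Theorem \ref{strong} lies in that class, since $d/2-d/q_*<1$. It also meets the requirement $\int_0^T|F(u(s))|_2\,ds<\infty$ of \cite{BHO}, since $H^1\subset L^{2\alpha}$.
\end{remark}

We now introduce the truncation. Fix a suitable $q$, and for $R>0$ let
\[
K_R=\{\phi\in L^2:|\phi|_q\le R\}.
\]
This set is convex, and it is closed in $L^2$ by Fatou's lemma. The nearest-point projection $\Pi_R:L^2\to K_R$ is therefore well defined and satisfies $|\Pi_R\phi-\Pi_R\psi|_2\le|\phi-\psi|_2$. The map $F_R=F\circ\Pi_R$ equals $F$ on $K_R$, and \eqref{holder} gives
\begin{equation}\label{lip}
|F_R(\phi)-F_R(\psi)|_r\le\alpha|\lambda|(2R)^{\alpha-1}|\phi-\psi|_2\qquad\text{for all }\phi,\psi\in L^2 .
\end{equation}
For $\ep\ge0$ put
\[
\Gamma^{R,\ep}u=\CT(\cdot)u_0+\CI\big(J_\ep F_R(J_\ep u),\,J_\ep u\big).
\]
The case $\ep>0$ is needed only in Section \ref{sec-ex}, to justify It\^o's formula. Let $\CX$ be the Banach space of adapted c\`adl\`ag processes in $L^2$ with $\EE\sup_{t\le T}|u(t)|_2^2<\infty$.

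\begin{proposition}\label{fix}
Let $u_0$ be $\CF_0$-measurable with $\EE|u_0|_2^2<\infty$.
\begin{enumerate}
\item[(a)] The map $\Gamma^{R,\ep}$ has a unique fixed point $u^{R,\ep}$ in $\CX$. We write $u^R=u^{R,0}$.
\item[(b)] As $\ep\to0$, $u^{R,\ep}\to u^R$ in $\CX$.
\item[(c)] Let $u$ be an adapted c\`adl\`ag process in $L^2$ and $\tau\le T$ a stopping time. If $u=\Gamma^{R,0}u$ on $[0,\tau]$, then $u=u^R$ on $[0,\tau]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{basic} and \eqref{lip} there is a constant $C_R$, independent of $\ep$, such that for adapted c\`adl\`ag $u,w$ and every stopping time $\sigma\le T$,
\begin{equation}\label{contr}
\EE\sup_{t\le\sigma}|\Gamma^{R,\ep}u(t)-\Gamma^{R,\ep}w(t)|_2^2\le C_R\,\EE\int_0^\sigma|u(s)-w(s)|_2^2\,ds .
\end{equation}

(a) Give $\CX$ the equivalent norm $\|u\|^2=\sup_{t\le T}e^{-4C_Rt}\,\EE\sup_{s\le t}|u(s)|_2^2$. We have $\Gamma^{R,\ep}0=\CT(\cdot)u_0\in\CX$, and \eqref{contr} with $\sigma=t$ gives $\|\Gamma^{R,\ep}u-\Gamma^{R,\ep}w\|\le\frac12\|u-w\|$. Banach's theorem applies.

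(b) The contraction property gives $\|u^{R,\ep}-u^R\|\le2\|\Gamma^{R,\ep}u^R-\Gamma^{R,0}u^R\|$. By \eqref{basic}, the square of the right side is at most
\[
C\,\EE\int_0^T\big(|J_\ep F_R(J_\ep u^R)-F_R(u^R)|_r^2+|J_\ep u^R-u^R|_2^2\big)\,ds .
\]
By \eqref{lip}, the integrand tends to $0$ and is dominated by a multiple of $|u^R|_2^2$.

(c) Let $\sigma_n=\tau\wedge\inf\{t:|u(t)|_2>n\}$ and $\varphi(t)=\EE\sup_{s\le t\wedge\sigma_n}|u(s)-u^R(s)|_2^2$. By \eqref{contr}, $\varphi$ is bounded and $\varphi(t)\le C_R\int_0^t\varphi(s)\,ds$. Hence $\varphi=0$. Since c\`adl\`ag paths are bounded, $\sigma_n=\tau$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u_1,u_2$ be the two solutions. By Remark \ref{moments} we may assume $\EE|u_0|_2^2<\infty$. By interpolation with $L^2$, both solutions are bounded in the same $L^q$, with $q$ suitable. Put
\[
\tau_R=T\wedge\inf\{t:u_1(t)\notin K_R\text{ or }u_2(t)\notin K_R\}.
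\]
For $s<\tau_R$ we have $F(u_j(s))=F_R(u_j(s))$, so $u_j=\Gamma^{R,0}u_j$ on $[0,\tau_R]$. By Proposition \ref{fix}(c), $u_1=u^R=u_2$ on $[0,\tau_R]$. Almost surely, $\tau_R=T$ for large $R$.
\end{proof}

\section{Existence of strong solutions}\label{sec-ex}

In this section the hypotheses of Theorem \ref{strong} hold, and by Remark \ref{moments} we assume $\EE|u_0|_{H^1}^2<\infty$. If $d>2$, the condition on $\alpha$ says that $q_*<2d/(d-2)$. So in every dimension we can fix a suitable $q$ and a constant $c$ with $|\phi|_q\le c|\phi|_{H^1}$. We also have $H^1\subset L^{\alpha+1}$. We set $|\phi|_{H^1}=\infty$ for $\phi\notin H^1$.

\begin{proposition}\label{energy}
There is a constant $C$ such that, for all $\rho>0$ and $R=c\rho$,
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le T}|u^R(t)|_{H^1}>\rho\Big)\le\frac{C}{\log(1+\rho^2/2)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ep>0$ and write $J=J_\ep$, $u=u^{R,\ep}$ and $v(t)=\CT(-t)u(t)$. Then $v(0)=u_0$ and
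\[
dv=\CT(-t)\big[iJF_R(Ju)+VJu\big]\,dt+\int_S\CT(-t)\big[G_zJu(t-)\big]\,\tilde\eta(dz,dt).
\]
Since $J$ maps $L^2$ and $L^r$ into $H^1$, \eqref{H1} shows that both integrals converge in $H^1$. So $v$ and $u$ are c\`adl\`ag in $H^1$. Let $\tau=T\wedge\inf\{t:|u(t)|_{H^1}>\rho\}$. For $t<\tau$ we have $Ju(t)\in K_R$, and hence $F_R(Ju(t))=F(Ju(t))$. Define on $H^1$
\[
E(\phi)=1+\frac12|\phi|_{H^1}^2+\frac\lambda{\alpha+1}|J\phi|_{\alpha+1}^{\alpha+1},\qquad L=\log E\ge0 .
\]
We apply Proposition \ref{ito} in $H^1$ to $\Lambda(t,v)=L(\CT(t)v)$. Its hypotheses hold because $|\CT(t)v|_{H^1}=|v|_{H^1}$, the map $t\mapsto J\CT(t)$ is smooth in the operator norm of $H^1$, and $|\cdot|_{\alpha+1}^{\alpha+1}$ has a second derivative that is H\"older continuous on bounded subsets of $L^{\alpha+1}$.

\medskip
\noindent\textbf{Step I: the Hamiltonian terms cancel.}
Let $t<\tau$ and $f=JF(Ju)$, which belongs to every $H^s$. Then $E'(u)k=\la u-\Delta u+f,k\ra$, and the derivative of $E(\CT(t)v)$ in $t$, for fixed $v$, is $\la f,-i\Delta u\ra$. So $\partial_t\Lambda$ and the nonlinear drift together contribute $1/E(u)$ times
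\[
\la f,-i\Delta u\ra+\la u-\Delta u+f,if\ra .
\]
This is zero: the two terms containing $\Delta u$ cancel, $\la f,if\ra=0$, and $\la u,if\ra=\la Ju,iF(Ju)\ra=0$.

\medskip
\noindent\textbf{Step II: the remaining terms are bounded.}
Let $\phi\in H^1$, $a\in\W$, $\gamma=|a|_{\W}$ and $k=aJ\phi$. Then $|k|_{H^1}\le\gamma|\phi|_{H^1}$ and $|Jk|_{\alpha+1}\le\gamma|J\phi|_{\alpha+1}$. As $\lambda\ge0$, H\"older's inequality gives, for $0\le s\le1$,
\begin{gather*}
|E'(\phi)k|\le(\alpha+1)\gamma E(\phi),\qquad E(\phi+k)\le(1+\gamma)^{\alpha+1}E(\phi),\\
E''(\phi+sk)[k,k]\le\alpha(\alpha+1)\gamma^2(1+\gamma)^{\alpha-1}E(\phi).
\end{gather*}
It follows that
\begin{equation}\label{noise}
|L'(\phi)k|\le(\alpha+1)\gamma,\qquad L(\phi+k)-L(\phi)-L'(\phi)k\le C_\alpha\gamma^2 .
\end{equation}
Indeed, the first bound is immediate. For the second, if $\gamma\le1$, the inequality $\log x\le x-1$ bounds the left side by $[E(\phi+k)-E(\phi)-E'(\phi)k]/E(\phi)$, and Taylor's formula applies. If $\gamma>1$, the left side is at most $(\alpha+1)(\log(1+\gamma)+\gamma)\le2(\alpha+1)\gamma^2$.

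Use \eqref{noise} with $a=V$ and with $a=G_z$. Together with Step I, it shows that before time $\tau$ the drift $A$ in Proposition \ref{ito} is at most
\[
C_1=(\alpha+1)|V|_{\W}+C_\alpha\int_S|G_z|_{\W}^2\,\nu(dz).
\]
Moreover $L(u_0)\le C(1+|u_0|_{H^1})$, uniformly in $\ep$. Since $L\ge0$, localization and Fatou's lemma give
\[
\EE L(u(\tau))\le\EE L(u_0)+C_1T\le C,
\]
with $C$ independent of $\ep$ and $\rho$. On the event $\{\sup_{t\le T}|u(t)|_{H^1}>\rho\}$, right continuity gives $L(u(\tau))\ge\log(1+\rho^2/2)$. By Markov's inequality, \eqref{tail} holds with $u^{R,\ep}$ in place of $u^R$.

\medskip
\noindent\textbf{Step III: the limit $\ep\to0$.}
By Proposition \ref{fix}(b) there is a sequence $\ep_n\to0$ along which $u^{R,\ep_n}\to u^R$ in $L^2$, uniformly in $t$, almost surely. Closed balls of $H^1$ are closed in $L^2$. Hence, if $u^R$ leaves the ball of radius $\rho$ in $H^1$, then so does $u^{R,\ep_n}$ for all large $n$. Fatou's lemma gives \eqref{tail}.
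\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(1)]
For integers $R\ge1$ let $\tau_R=T\wedge\inf\{t:u^R(t)\notin K_R\}$. For $s<\tau_R$ and $R'\ge R$, the maps $F$, $F_R$ and $F_{R'}$ agree at $u^R(s)$. So on $[0,\tau_R]$ the process $u^R$ satisfies both \eqref{mild} and $u^R=\Gamma^{R',0}u^R$. By Proposition \ref{fix}(c),
\[
u^{R'}=u^R\quad\text{on }[0,\tau_R]\qquad\text{for all }R'\ge R .
\]
On the event $\Omega_R=\{\sup_{t\le T}|u^R(t)|_{H^1}\le R/c\}$ we have $\tau_R=T$, and $\PP(\Omega_R)\to1$ by Proposition \ref{energy}. Thus, almost surely, the sequence of paths $u^R$ is eventually constant. Its limit $u$ is adapted, c\`adl\`ag in $L^2$ and bounded in $H^1$, hence in $L^q$. It equals $u^R$ on $[0,\tau_R]$, so it satisfies \eqref{mild} on each of these intervals, and therefore on $[0,T]$. By interpolation between $L^2$ and $H^1$, it is c\`adl\`ag in $H^\delta$ for all $\delta<1$. Uniqueness is Theorem \ref{unique}.
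\end{proof}

\section{Uniqueness in law}

A solution is now available on every stochastic basis, so we may take the canonical one.

\begin{proof}[Proof of Theorem \ref{strong}(2)]
Equip $\Omega^*=H^1\times\MM$ with the measure $\PP^*=\beta\otimes\Theta_\nu$, the coordinates $(u_0^*,\eta^*)$ and the completion of the filtration $(\sigma(u_0^*,\eta^*_t))_{t\in[0,T]}$. By part (1) there is a regular solution on this basis. It takes values in the Polish space $\DD([0,T];L^2)$, so it is almost surely equal to a measurable map $\Phi$ on $\Omega^*$.

Let $u_0$ and $\eta$ be given on any basis, with $u_0$ of law $\beta$. Since $\eta$ is independent of $\CF_0$, the map $\iota=(u_0,\eta):\Omega\to\Omega^*$ sends $\PP$ to $\PP^*$. Hence $\Phi\circ\iota$ is adapted to the completion of $(\sigma(u_0,\eta_t))_{t\in[0,T]}$, and in particular to $\BF$. For every predictable integrand $k$ on $\Omega^*$ with paths in $L^2(\nu\otimes dt;L^2)$,
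\[
\Big(\int_0^t\!\int_Sk\,\tilde\eta^*(dz,ds)\Big)\circ\iota=\int_0^t\!\int_S(k\circ\iota)\,\tilde\eta(dz,ds)\qquad\text{a.s.}
\]
For elementary $k$ the two sides are the same finite sum. The general case follows by approximation, because composition with $\iota$ preserves convergence in probability.

Composing \eqref{mild} with $\iota$, we see that $\Phi(u_0,\eta)$ is a regular solution on the given basis. By Theorem \ref{unique} it equals $u$. The law of $(u,\eta)$ is then the image of $\beta\otimes\Theta_\nu$ under $(\Phi,\eta^*)$.
\end{proof}

\appendix

\section{The deterministic convolution}\label{app}

We use the dispersive inequality \cite[Proposition 2.2.3]{Caz}: for $1\le r\le2$, $1/r+1/r'=1$ and $\theta=d(1/r-1/2)$,
\[
|\CT(t)\phi|_{r'}\le|t|^{-\theta}|\phi|_r,\qquad t\ne0 .
\]

\begin{proof}[Proof of Lemma \ref{conv}]
Let $f$ be a simple function with values in $L^2\cap L^r$. Expanding the square and using $ab\le(a^2+b^2)/2$, we get
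\begin{align*}
\Big|\int_0^t\CT(-s)f(s)\,ds\Big|_2^2
&=\int_0^t\!\int_0^t\la\CT(s'-s)f(s),f(s')\ra\,ds\,ds'
\le\int_0^t\!\int_0^t\frac{|f(s)|_r\,|f(s')|_r}{|s-s'|^\theta}\,ds\,ds'\\
&\le\int_0^t\!\int_0^t\frac{|f(s)|_r^2}{|s-s'|^\theta}\,ds'\,ds
\le\frac{2T^{1-\theta}}{1-\theta}\int_0^t|f(s)|_r^2\,ds .
\end{align*}
Such functions are dense in $L^2(0,T;L^r)$. By the inequality just proved, the integrals of an approximating sequence converge in $C([0,T];L^2)$. They also converge in $H^{-1}$ to the integral of the limit, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} M.~Barczy, Z.~Li and G.~Pap, \emph{Yamada--Watanabe results for stochastic differential equations with jumps}, Int. J. Stoch. Anal. (2015); arXiv:1312.4485.

\bibitem{BD} A.~de Bouard and A.~Debussche, \emph{The stochastic nonlinear Schr\"odinger equation in $H^1$}, Stochastic Anal. Appl. 21 (2003), 97--126.

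\bibitem{BH} A.~de Bouard and E.~Hausenblas, \emph{The nonlinear Schr\"odinger equation driven by jump processes}, J. Math. Anal. Appl. 475 (2019), 215--252; arXiv:1702.02523.

\bibitem{BHO} A.~de Bouard, E.~Hausenblas and M.~Ondrej\'at, \emph{Uniqueness of the nonlinear Schr\"odinger equation driven by jump processes}, NoDEA Nonlinear Differential Equations Appl. 26 (2019); arXiv:1805.10797. Numbering refers to the arXiv version.

\bibitem{BLZ} Z.~Brze\'zniak, W.~Liu and J.~Zhu, \emph{The stochastic Strichartz estimates and stochastic nonlinear Schr\"odinger equations driven by L\'evy noise}, J. Funct. Anal. 281 (2021); arXiv:2001.05259.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{FHK} K.~Fahim, E.~Hausenblas and K.~H. Karlsen, \emph{Yamada--Watanabe uniqueness results for SPDEs driven by Wiener and pure jump processes}, arXiv:2501.02924 (2025).

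\bibitem{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case}, J. Funct. Anal. 32 (1979), 1--32.

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{Kha} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Kurtz} T.~G. Kurtz, \emph{The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities}, Electron. J. Probab. 12 (2007), 951--965.

\bibitem{LXYZ} B.~Liu, F.~Xu, B.~Yang and L.~Zhang, \emph{Global well-posedness and scattering for energy-critical Schr\"odinger equations with conservative Marcus noise}, arXiv:2609.37534 (2026).

\bibitem{MS} C.~Marinelli and L.~Scarpa, \emph{A variational approach to dissipative SPDEs with singular drift}, Ann. Probab. 46 (2018); arXiv:1604.08808.

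\bibitem{Met} M.~M\'etivier, \emph{Semimartingales: A Course on Stochastic Processes}, de Gruyter, 1982.

\bibitem{PZ} S.~Peszat and J.~Zabczyk, \emph{Stochastic Partial Differential Equations with L\'evy Noise}, Cambridge Univ. Press, 2007.

\bibitem{Yajima} K.~Yajima, \emph{Existence of solutions for Schr\"odinger evolution equations}, Comm. Math. Phys. 110 (1987), 415--426.

\bibitem{YW} T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.

\end{thebibliography}

\end{document}
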